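\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hf}{\tfrac12}
\newcommand{\bb}{\bar\beta}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Virasoro Constraints, Physical States and Ghosts\\ of Tensionless Strings at Critical Level}

\vskip .4in
{\bf ABSTRACT}
\end{center}

\begin{quotation}\noindent
Lindstr\"om and Zabzine proposed that a bosonic string on a noncompact group or coset becomes tensionless at the critical level of its current algebra. We show that the Virasoro constraints have a finite limit there, which includes the transversality constraint that was missing from the proposal. Unless the ground states have the Casimirs of the trivial representation, these constraints remove only null states. We then solve the $AdS_d$ coset for every $d\geq2$. For generic Lorentz quantum numbers its physical states are those of $\lfloor d/2\rfloor$ free complex fermions, with an explicit anticommutator. The limit is therefore nontrivial. It is not unitary: in every dimension we exhibit physical states of negative norm.
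\end{quotation}

\section{Introduction}

Our purpose is to find the physical states of the bosonic string when the level of its current algebra is critical. Lindstr\"om and Zabzine \cite{LZ} argued that this point is the tensionless limit on noncompact groups and on the coset $AdS_d=SO(d-1,2)/SO(d-1,1)$ of \cite{FL}. They observed that all states become massless, in the sense that the quadratic Casimir of the ground states vanishes, and that many new null states appear. They left two questions open. They could not derive the constraints responsible for transversality, and they could not decide whether the $AdS_d$ theory is trivial in the limit.

The flat space limit has since been developed in \cite{flat}. Less is known at critical level. Bakas and Sourdis \cite{BS} found that the parafermions of $SL(2,R)/U(1)$ become derivatives of a free fermion. Gaberdiel, Gopakumar and Hull \cite{GGH} regarded the usual Virasoro constraints as unavailable for $SL(2,R)$ at critical level, and located a different tensionless point. Unitarity of the $AdS_d$ cosets was examined in \cite{BH}. Recently Creutzig, Dai and Song \cite{CDS}, building on \cite{CL}, proved a free field description at critical level for cosets by a single current. They conjectured a nonabelian version, which includes the vacuum algebra of $so(d+1)/so(d)$ for even $d$. The expectation of free fermions is thus due to \cite{BS,CDS}. The string problem requires in addition the Virasoro constraints, infinite dimensional Lorentz representations, general Casimirs, odd $d$, and the Lorentzian inner product.

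We obtain three results.

{\bf (A)} For every simple group, and every coset by a subgroup that stays noncritical, the operators $L_k$ with $k>0$ have finite limits. They impose both transversality and tracelessness. If the Casimirs of the ground states are not all those of the trivial representation, every gauge invariant state is a physical state plus a null state.

{\bf (B)} In $AdS_d$, for all $d\geq2$ and generic Lorentz labels, the gauge invariant states modulo null states form the Fock space of $\lfloor d/2\rfloor$ complex fermions. By (A) this is the physical spectrum. In the exceptional case of (A), the single constraint $L_1$ remains.

{\bf (C)} For all $d\geq2$, all massless ground states and all Lorentz principal series, apart from finitely many values of the continuous label, there is a physical state of negative norm at level one or two. The same holds on the group manifold $SL(2,R)$.

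Section \ref{s:group} proves (A). In Section \ref{s:ads} we derive the free fermion algebra, and in Section \ref{s:phys} we use it to prove (B) and (C). Section \ref{s:end} contains a summary and states what remains open. As in \cite{LZ}, we treat one chiral half of the string in old covariant quantization, without spectral flow.

\section{Tensionless strings on group manifolds}
\label{s:group}

In this section we take the limit of the Virasoro constraints and solve them.

Let $\g$ be simple, or $so(4)$. The currents obey
\begin{equation}
[J^A_k,J^B_{k'}]=f^{AB}{}_C\,J^C_{k+k'}+Kk\,\eta^{AB}\delta_{k+k'} .
\end{equation}
The Casimir $C_2=\eta_{AB}J_0^AJ_0^B$ equals $2h^\vee$ on the adjoint representation. The tension is measured by $\epsilon=K+h^\vee$. (The positive level customary for noncompact groups is $-K$.) We put
\begin{equation}
l_k=\hf\sum_{k'}\eta_{AB}:J^A_{k'}J^B_{k-k'}:\,,\qquad L_k=l_k/\epsilon .
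\end{equation}
Let $V$ be a representation of $\g$ on which all Casimirs are numbers. Let $\cM$ be the module freely generated from $V$ by the negative modes, graded by the oscillator level $N$. The mass shell condition $C_2(V)=2\epsilon(1-N)$ becomes $C_2(V)=0$ in the limit.

At $\epsilon=0$ the $l_k$ commute with the currents. An operator that commutes with the currents and lowers the level kills $V$, and hence all of $\cM$. The conditions $l_k=0$, $k>0$, are therefore empty. But no rescaling of $L_k$ is needed for $k>0$, because $L_k$ is determined by
\begin{equation}
[L_k,J^A_{k'}]=-k'J^A_{k+k'},\qquad L_kV=0 . \label{Lk}
\end{equation}
On ordered monomials these rules give expressions polynomial in $K$ and in the zero modes acting on $V$. So $L_k$ has a limit, again given by (\ref{Lk}). This is the familiar action of coordinate changes at critical level \cite{FF}. The tensionless constraints are
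\begin{equation}
C_2(V)=0,\qquad L_k|phys\rangle=0\quad(k>0), \label{constr}
\end{equation}
and the Virasoro algebra contracts to
\begin{equation}
\begin{split}
[L_k,L_{k'}]&=(k-k')L_{k+k'},\qquad [l_k,l_{k'}]=0,\\
[L_k,l_{k'}]&=(k-k')l_{k+k'}-\tfrac{1}{12}h^\vee\dim\g\,(k^3-k)\,\delta_{k+k'} .
\end{split}\label{contr}
\end{equation}

Consider the states $J^{A_1}_{-1}\cdots J^{A_s}_{-1}\phi_{A_1\ldots A_s}$ of \cite{LZ}, where $\phi$ is a symmetric tensor with values in $V$. The modes of a single current $J$ commute up to the central term. For $u\in V$ this gives
\[
L_1J_{-1}^su=sJ_{-1}^{s-1}J_0u,\qquad L_2J_{-1}^su=\tbinom s2K\,(J,J)\,J_{-1}^{s-2}u,
\]
and $L_kJ_{-1}^su=0$ for $k>2$. By polarization, (\ref{constr}) is equivalent to
\begin{equation}
C_2\,\phi=0,\qquad J_0^A\phi_{AA_2\ldots A_s}=0,\qquad \eta^{AB}\phi_{ABA_3\ldots A_s}=0 .
\end{equation}
The second equation is the transversality condition sought in \cite{LZ}. The third is lost in the flat space limit. It survives here because $K$ does not tend to zero.

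We now solve the constraints at all levels. Call $V$ {\em exceptional} if all its Casimirs agree with those of the trivial representation. If $V$ is massless and not exceptional, we claim that there are operators $Z_k$, $k\geq1$, which commute with the currents, raise the level by $k$, and satisfy on $\cM$
\begin{equation}
[L_k,Z_k]=1,\qquad [L_{k'},Z_k]=0\quad(k'>k). \label{LZ}
\end{equation}
The second relation is automatic, since the commutator commutes with the currents and lowers the level. For $k\geq2$ we take a multiple of $l_{-k}$, using (\ref{contr}) and $l_0=0$.

For $k=1$ we use the Feigin--Frenkel theorem \cite{FF}. It implies that every Casimir of $\g$ is the zero mode, on ground states, of a field that commutes with the currents. There is no such field of weight one, so those of positive weight are sums of derivatives of quasiprimary ones. Their zero modes vanish on the trivial representation. As $V$ is not exceptional, some quasiprimary central field $W$ of weight $\Delta>0$ has $W_0\neq0$ on $V$. Then $[L_1,W_{-1}]=\Delta W_0$ is a nonzero number, and we take $Z_1$ proportional to $W_{-1}$.

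The remaining step is in the spirit of \cite{GT}. Let $\cM^{(k)}$ be the common kernel of all $L_{k'}$ with $k'>k$. Both $L_k$ and $Z_k$ preserve it. Hence
\begin{equation}
Q_k=\sum_{i\geq0}\frac{(-Z_k)^iL_k^i}{i!} \label{Q}
\end{equation}
projects $\cM^{(k)}$ onto $\cM^{(k-1)}$. A state $u$ of level $N$ lies in $\cM^{(N)}$. Therefore $Q_1Q_2\cdots Q_Nu$ is physical, and it differs from $u$ by an element of $\sum_kZ_k\cM$. This is a graded submodule without ground states, so it is orthogonal to everything. We conclude that

\begin{quote}
{\em if $V$ is not exceptional, the physical states modulo null states are isometric to the whole of $\cM$ modulo null states.}
\end{quote}

Equation (\ref{LZ}) also shows that $L_k$ maps $\cM^{(k)}$ onto itself. Suppose that the weight spaces at each level are finite dimensional and vary continuously with $\epsilon$. Surjectivity is an open condition, so by descending induction on $k$ the kernels vary continuously too. In that case every solution of (\ref{constr}) is a limit of physical states of nonzero tension.

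Finally, consider a coset by $\h$ whose level is not critical. Gauge invariant states are those killed by the positive modes of $\h$. On them the Sugawara operators $L^{\h}_k$ vanish for $k>0$, and $L_0^{\h}$ stays finite. So the constraints are again (\ref{constr}). The $L_k$ and $Z_k$ preserve gauge invariance and commute with the zero modes, and the argument applies unchanged. This proves (A).

\section{Tensionless strings in $AdS_d$}
\label{s:ads}

We turn to $\g=so(d-1,2)$ and $\h=so(d-1,1)$, with the form $\hf{\rm tr}$. The critical value is $K=-(d-1)$, and the shifted level of $\h$ is then $K+d-2=-1$.

Put $n=\lfloor d/2\rfloor$. Vector indices $a,b,c$ run over the ordered set
\[
1\prec\cdots\prec n\prec0\prec-n\prec\cdots\prec-1,
\]
where $0$ is present only for odd $d$. We write $e_a$ for a basis vector and for its weight. The complexified Lorentz generators act by $M_{ab}e_c=\delta_{bc}e_a-\delta_{-a,c}e_{-b}$. The remaining currents form a vector and obey
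\begin{equation}
[P_{a,k},P_{b,k'}]=-M_{a,-b;\,k+k'}+(d-1)k\,\delta_{a,-b}\,\delta_{k+k'} . \label{PP}
\end{equation}

We label Casimirs by highest weights shifted by the Weyl vector. For $\g$ the label is $\ell=(\ell_1,\ldots,\ell_{\lceil d/2\rceil})$, and the trivial representation has $\ell=\rho$, with $\rho_i=\frac{d+1}2-i$. The mass shell is $\sum\ell_i^2=\sum\rho_i^2$. By $\ell\neq\rho$ we mean that $\ell$ is not in the Weyl orbit of $\rho$. For $\h$, a highest weight $\mu$ has label $m_j=\mu_j+\frac d2-j$. We set $m_{-j}=-m_j$ and $m_0=0$, and define
\begin{equation}
r_a=m_a+\hf\ \ (a\neq0),\quad r_0=0,\qquad
p(r)=r^{2n-d}\prod_i(r^2-\ell_i^2).
\end{equation}

The {\em sector} $(\ell,m)$ consists of the states $Xv$, where $X$ is a Lorentz singlet polynomial in the currents. Here $v$ is subject only to the relations that the positive modes kill it and that the Casimirs take the values $\ell,m$. The singlets in $U(\g)$ are freely generated by the Casimirs of $\g$ and $\h$ \cite{Knop}. So the sector has one ground state, and $\langle Xv,Yv\rangle$ is the coefficient of $v$ in $X^\dagger Yv$.

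We call $m$ {\em generic} if $m_i\pm m_j\notin\ZZ$ for $i\neq j$ and, for odd $d$, $2m_j\notin\ZZ$. Such sectors have a convenient model. Let $v$ be the highest vector of the $\h$ Verma module with label $m$. Let $V_m$ be the $\g$ module induced from it, and build $\cM$ on $V_m$, or on its quotient with Casimirs $\ell$. All $\h$ modules that occur are semisimple. Moreover $U(\h)$ modulo its Casimir relations is the algebra of all $\h$-finite operators on the Verma module \cite{Jantzen}. Hence the sector is identified with the $\h$ highest vectors of label $m$ in $\cM$. Such a vector is null exactly when the submodule it generates does not contain $v$.

For generic $m$, the affine $\h$ Verma modules with labels in $m+\ZZ^n$ are irreducible and have no extensions \cite{KK}. So $\cM$ is a direct sum of them. Let $\Omega$ be the space of their highest vectors, and let $\Pi$ project onto $\Omega$ along the descendants. The component $\Omega_m$ is the gauge invariant part of the sector. In what follows, $m$ denotes the label of the state on which an operator acts.

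With $P_a(z)=\sum P_{a,k}z^{-k}$, define the parafermions $\psi_a(z)=\Pi P_a(z)$ on $\Omega$, as in \cite{LW}. The Ward identities give
\begin{equation}
P_b(z)=\sum_a\Phi^a_b(z)\otimes\psi_a(z). \label{fact}
\end{equation}
Here $\Phi^a$ is the affine $\h$ vertex operator from $m$ to $m+e_a$, normalized so that $\Phi^a_a$ has matrix element $1$ between highest vectors. By (\ref{fact}), a subspace of $\Omega$ stable under the $\psi_a$ spans, with its descendants, a submodule of $\cM$. In particular the $\psi_a$ generate $\Omega$ from $v$.

On ground states the zero modes are given by the classical Gelfand--Tsetlin formula \cite{GTs}. In our normalization it reads, for $a\neq0$,
\begin{equation}
D_a\,\psi_{-a,0}\psi_{a,0}=\hf\,p(r_a),\qquad
D_a=\prod_{b\neq\pm a}\big(m_a-m_b+[b\succ a]\big), \label{GTf}
\end{equation}
where $[\cdot]$ is $1$ or $0$ according as the condition holds or not.

We rescale by the factors
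\begin{equation}
c_a=\prod_{b\prec a,\ b\neq-a}(m_a-m_b)\quad(a\neq0),\qquad c_0=\prod_{j=1}^n r_j,
\end{equation}
and define on $\Omega_m$, for $j=1,\ldots,n$,
\begin{equation}
\begin{split}
\beta_j(m_j+\hf-k)&=\varepsilon_j\,c_j\,\psi_{j,k},\qquad \gamma_k=c_0\,\psi_{0,k},\\
\bb_j(m_j-\hf+k)&=(-1)^{d-j-1}\varepsilon_j\,c_{-j}\,\psi_{-j,k}.
\end{split}
\end{equation}
The Klein sign $\varepsilon_j$ changes whenever one of $m_1,\ldots,m_{j-1}$ changes by one. The rest of this section proves the following statement.

\begin{quote}
{\em For generic $m$ the parafermions are free fermions:}
\begin{equation}
\begin{gathered}
\{\beta_i(r),\beta_j(r')\}=\{\bb_i(r),\bb_j(r')\}=0,\\
\{\beta_i(r),\bb_j(r')\}=\delta_{ij}\,U_{r-r'}(r),\qquad U_0(r)=\hf\,p(r).
\end{gathered}\label{main}
\end{equation}
{\em The operator $U_N(r)$ raises the level by $N$. All $U_N(r)$ and $\gamma_k$ are central, that is, they commute with all $\beta$, $\bb$ and $\gamma$.}
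\end{quote}

These relations are rational in $m$ and regular at generic points. We may therefore assume $2m_j\notin\ZZ$ for even $d$ as well.

Our tool is the Knizhnik--Zamolodchikov equation \cite{KZ}. Put $x=w/z$ and $y=x/(1-x)$. Let $\Psi(e_c\otimes e_b)$ be $x^{-r_a}$ times the matrix element of $\Phi_c(z)\Phi^a_b(w)$ between highest vectors. Insert the Sugawara expression for $L_0^{\h}$ between the two vertex operators and commute the currents outwards. At shifted level $-1$ the result is
\begin{equation}
\begin{gathered}
(x\partial_x+r_b)\,\Psi(e_c\otimes e_b)=\Psi\big((C_-+yC)\,e_c\otimes e_b\big),\\
C\,e_c\otimes e_b=e_b\otimes e_c-\delta_{b,-c}\sum_{b'}e_{-b'}\otimes e_{b'} .
\end{gathered}\label{KZ}
\end{equation}
The operator $C_-$ keeps those terms of $C$ whose second index precedes $b$. There are three cases.

\medskip\noindent{\em Equal indices.}
For $a\neq0$, (\ref{KZ}) gives $\Pi P_a(z)P_a(w)=(1-x)^{-1}\psi_a(z)\psi_a(w)$. The left side is symmetric in $z,w$, so $z\,\psi_a(z)\psi_a(w)$ is antisymmetric. In modes, the $\beta_j(r)$ with fixed $j$ anticommute, and so do the $\bb_j(r)$.

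\medskip\noindent{\em Unrelated indices.}
Let $a\prec b$, $a\neq-b$ and $\delta=r_a-r_b$. Write $f=\psi_b(z)\psi_a(w)$ and $f'=\psi_a(z)\psi_b(w)$. Equation (\ref{KZ}) is now a $2\times2$ system whose normalized solutions are linear in $y$. They give
\begin{align*}
F&\equiv\Pi P_b(z)P_a(w)=\Big(1-\frac y\delta\Big)f+\frac{y}{\delta+1}f',\\
F'&\equiv\Pi P_a(z)P_b(w)=-\frac{1+y}\delta f+\Big(1+\frac y{\delta+1}\Big)f' .
\end{align*}
The determinant is one, so
\[
f=F+\frac{y(F-F')}{\delta+1},\qquad f'=F'+\frac{F+y(F-F')}{\delta}.
\]
The commutator (\ref{PP}) has no matrix elements between highest vectors in this case, so $F'(z,w)=F(w,z)$. It follows that
\begin{equation}
\psi_a(w)\psi_b(z)=\frac{\delta+1}{\delta}\,\psi_b(z)\psi_a(w).
\end{equation}
The rescaling removes the prefactor, because
\[
\frac{c_b(m+e_a)}{c_b(m)}=\frac{\delta+1}\delta\,\frac{c_a(m+e_b)}{c_a(m)} .
\]
For $a,b\neq0$ this holds since $c_b$ contains $m_b-m_a$, while $m_a+m_b$ occurs in both $c_a$ and $c_b$ or in neither. If one index is $0$, it follows from the form of $c_0$. With the Klein signs, fermions of different $j$ anticommute, and $\gamma$ commutes with all of them.

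\medskip\noindent{\em Opposite indices.}
Write $\Psi^a_b=\Psi(e_{-b}\otimes e_b)$ for the channel $a$. Then
\begin{equation}
F_b\equiv\Pi P_{-b}(z)P_b(w)=\sum_a\Psi^a_b\,x^{r_a}\,\psi_{-a}(z)\psi_a(w). \label{Fb}
\end{equation}
We invert this $d\times d$ system by solving the equation adjoint to (\ref{KZ}). Let $G_b=\sum_rg_b(r)x^r$. The pairing $\sum_bG_b\Psi^a_b$ is independent of $x$ provided that, for $c\neq0$,
\begin{equation}
(r-r_c)\big(g_c(r)-g_c(r-1)\big)=\sum_{b\succ c,\ b\neq-c}g_b(r)+\sum_{b\prec c,\ b\neq-c}g_b(r-1). \label{adj}
\end{equation}
For $c=0$ the left side is replaced by $rg_0(r)-(r-1)g_0(r-1)$.

Introduce the variables
\[
\sigma_j(r)=g_j(r)+g_{-j}(r),\qquad \tau_j(t)=g_j(t-\hf)+g_{-j}(t+\hf),
\]
and $\sigma_{n+1}=g_0$, which is zero for even $d$. Put $S_j=\sum_{i\geq j}\sigma_i$ and $T_j=\sum_{i<j}\tau_i$. Then (\ref{adj}) becomes
\begin{equation}
(\pm t-m_j)\big(\sigma_j(t\pm\hf)-\tau_j(t)\big)=T_j(t)+S_{j+1}(t\pm\hf), \label{rec}
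\end{equation}
together with, for odd $d$,
\begin{equation}
(t+\hf)\,\sigma_{n+1}(t+\hf)-(t-\hf)\,\sigma_{n+1}(t-\hf)=T_{n+1}(t). \label{rec0}
\end{equation}
These equations have a rational solution. Define
\[
\pi_j(r)=\prod_{i<j}(r^2-r_i^2),\qquad \chi_j(t)=t^{d-2n}\prod_{i=j}^n(t^2-m_i^2),
\]
and $\nabla f(r)=\big(f(r+\hf)-f(r-\hf)\big)/2r$. The solution is
\begin{equation}
S_j=\pi_j\,\nabla\chi_j,\qquad T_j=\chi_j\,\nabla\pi_j . \label{sol}
\end{equation}
To check it, put $\pi^\pm=\pi_j(t\pm\hf)$, $\chi^0=\chi_{j+1}(t)$ and $\chi^1=\chi_{j+1}(t+1)$. Then
\begin{align*}
\sigma_j(t+\hf)&=\pi^+\,\frac{(t+m_j+1)\chi^1+(t-m_j)\chi^0}{2t+1},\\
S_{j+1}(t+\hf)&=(t-m_j)(t+m_j+1)\,\pi^+\,\frac{\chi^1-\chi^0}{2t+1},\\
\tau_j(t)&=\chi^0\,\frac{(t-m_j)\pi^++(t+m_j)\pi^-}{2t},\\
T_j(t)&=(t^2-m_j^2)\,\chi^0\,\frac{\pi^+-\pi^-}{2t}.
\end{align*}
Substitution gives (\ref{rec}) with the upper sign. The lower sign follows because $S_j$ and $T_j$ have parity $(-1)^d$. For odd $d$ we have $r\sigma_{n+1}(r)=\hf\pi_{n+1}(r)$, which gives (\ref{rec0}).

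We next cut this solution into power series $G^a$, by keeping only the following values and setting the others to zero:
\begin{equation}
\begin{array}{lll}
a=j:& \sigma(r),\ r=m_j+\hf,\,m_j+\tfrac32,\ldots;& \tau(t),\ t=m_j+1,\,m_j+2,\ldots\\[2pt]
a=-j:& \sigma(r),\ r=\hf-m_j,\,\tfrac32-m_j,\ldots;& \tau(t),\ t=-m_j,\,1-m_j,\ldots
\end{array}\label{cut}
\end{equation}
Only the equations at $t=\pm m_j$ are affected. They still hold, because $S_i(\pm r_j)=0$ for $i>j$ and $T_i(\pm m_j)=0$ for $i\leq j$. The same zeros show that $G^a$ starts at $x^{r_a}$, with $g_c(r_a)=0$ for $c\succ a$. The coefficient $g_a(r_a)$ is
\[
\pi_j(r_j)\,\chi_{j+1}(m_j+1)=D_j\qquad{\rm or}\qquad \pi_j(r_{-j})\,\chi_{j+1}(-m_j)=D_{-j}.
\]
The constant $\sum_cG^a_c\Psi^b_c$ is $x^{r_a-r_b}$ times a power series, so it vanishes for $b\neq a$. For $b=a$ it equals $D_a$, since the leading coefficient of $\Psi^a_c$ is $0$ for $c\prec a$ and $1$ for $c=a$.

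Define $A_i,B_i$ by $F_{\pm i}=A_i+x^{\pm1/2}B_i$, and put $A_{n+1}=F_0$. The inverse of (\ref{Fb}) is then
\begin{equation}
D_a\,x^{r_a}\psi_{-a}(z)\psi_a(w)=\sum_{i,r}\sigma_i(r)x^rA_i+\sum_{i,t}\tau_i(t)x^tB_i, \label{inv}
\end{equation}
with the ranges (\ref{cut}).

Take the part of (\ref{inv}) that raises the level by $N\neq0$. For this part (\ref{PP}) gives $F_b(z,w)=F_{-b}(w,z)$. So on any given state
\[
A_i=z^N\sum_{k\in\ZZ}A_{i,k}x^k,\qquad B_i=z^N\sum_{k\in\ZZ+1/2}B_{i,k}x^k
\]
are finite sums, symmetric in $z,w$. Exchange $z$ and $w$ in the equation for $a=-j$ and use the parity of $\sigma,\tau$. The two ranges (\ref{cut}) then fit together into full lattices, and we find
\begin{multline}
D_j\,x^{m_j+1/2}\psi_{-j}(z)\psi_j(w)+(-1)^dD_{-j}\,x^{m_j-1/2}\psi_j(w)\psi_{-j}(z)\\
=z^N\sum_{r\in r_j+\ZZ}x^r\,U_N(r), \label{anti}
\end{multline}
where
\begin{equation}
U_N(r)=\sum_{i,k}\sigma_i(r-k)A_{i,k}+\sum_{i,k}\tau_i(r-k)B_{i,k}. \label{UN}
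\end{equation}
From the definitions,
\[
(-1)^{d-j-1}c_j(m)\,c_{-j}(m+e_j)=D_j(m)=(-1)^dD_{-j}(m+e_j).
\]
So the left side of (\ref{anti}) is $\sum z^{-r'}w^r\{\beta_j(r),\bb_j(r')\}$. This proves (\ref{main}) for $r\neq r'$. Note that $U_N(r)$ is one rational function of $r$, the same for all $j$.

For odd $d$ we also need the channel $a=0$. Let $R_i$ be the residue of $S_i$ at $r=0$. Taking residues in (\ref{rec}) shows that $S_i(r)=R_i\delta_{r,0}$, $\tau_i=0$ is a solution on the integers. Hence
\begin{equation}
R_{n+1}\,\psi_0(z)\psi_0(w)=\sum_{i=1}^n(R_i-R_{i+1})A_i+R_{n+1}F_0, \label{zero}
\end{equation}
with $R_{n+1}=\hf(-1)^nc_0^2$. By (\ref{PP}), $F_b$ is the sum of a part with the symmetry used above and the power series of
\[
\frac{(d-1)x}{(1-x)^2}+\frac{\mu_b}2\,\frac{1+x}{1-x}.
\]
Thus $A_i$ and $F_0$ are symmetric up to the series $x/(1-x)^2$, with coefficients $2m_i+2i-1$ and $2n$ respectively. The residue of (\ref{rec}) says $(2m_i+1)(R_i-R_{i+1})=-2R_{i+1}$. Therefore
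\[
(2m_i+2i-1)(R_i-R_{i+1})=(2i-2)R_i-2iR_{i+1}.
\]
The sum over $i$ is $-2nR_{n+1}$, so the series cancels in (\ref{zero}). The $\gamma_k$ commute with each other and are central.

We can now prove that $U_N(r)$ is central for $N\neq0$. Let $n\geq2$, fix $i$ and choose $j\neq i$. For $r\in r_j+\ZZ$, the operator $U_N(r)$ is bilinear in the $j$th fermion, so it commutes with $\beta_i$ and $\bb_i$. Being rational in $r$, it does so for all $r$.

For $n=1$ we evaluate (\ref{UN}). We use the symmetry $k\leftrightarrow N-k$ and the Sugawara formula $\sum_bF_b(z,z)=-2z^Nl_{-N}$. For $d=2$ we have $\sigma_1=\tau_1=1$, and so $U_N=-l_{-N}$. For $d=3$ we have $\sigma_1=r+(R_1-R_2)/r$, $\sigma_2=r/2+R_2/r$ and $\tau_1=t$. With (\ref{zero}) this gives
\[
U_N(r)=-\Big(r-\frac N2\Big)l_{-N}-\frac12\sum_k\frac{\gamma_{k-N}\gamma_{-k}}{r-k}.
\]
Both expressions are central.

It remains to treat $X=\{\beta_j(r),\bb_j(r)\}$. It commutes with $\beta_j(r)$ and $\bb_j(r)$, because they square to zero. It commutes with all other modes by the Jacobi identity and the relations already proved. So $X$ is central. On $v$ it acts as a Casimir of $\g$, that is, as a polynomial in $\ell$.

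Choose $\ell$ such that $p$ has no zero on $r_j+\ZZ$. By (\ref{GTf}) all the ground states $\psi_{\pm j,0}^{\,k}v$ are then nonzero. One of them has $r_j=r$. It is killed by $\bb_j(r)$, so on it $X=\hf p(r)$ by (\ref{GTf}). This is a polynomial identity in $\ell$ and holds for all $\ell$. The proof of (\ref{main}) is complete.

\section{Physical states and ghosts in $AdS_d$}
\label{s:phys}

We first read off the spectrum for generic $m$. Central operators that lower the level vanish, and those that preserve it are numbers. Let $\cI$ be the ideal generated by $l_{-N}$, $U_N(r)$ and $\gamma_{-N}$ with $N>0$. The space $\cI\Omega$ is stable under the parafermions and has no ground states, so it is null.

Modulo $\cI$, the finitely many modes with $p(r)=0$ anticommute with all fermions. They generate a nilpotent ideal, so they too create only null states. The remaining modes form a nondegenerate Clifford algebra. By the level grading,
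\[
\beta_j(m_j-s)\,v=\bb_j(m_j+s)\,v=0,\qquad s=\hf,\tfrac32,\ldots
\]
The quotient is therefore the irreducible Fock space, and it has no further null states. The sector $(\ell,m)$ consists of the states that are neutral for each fermion. Combining this with (A), we find that

\begin{quote}
{\em for generic $m$ and massless $\ell\neq\rho$, the physical states modulo null states are counted by}
\begin{equation}
{\rm Tr}\,q^N=\prod_{j=1}^{n}\oint\frac{d\zeta}{2\pi i\zeta}
\prod_{p(m_j+s)\neq0}\!\!(1+\zeta q^s)\prod_{p(m_j-s)\neq0}\!\!(1+\zeta^{-1}q^s), \label{count}
\end{equation}
{\em where $s=\hf,\frac32,\ldots$. If no mode is omitted, this equals $\prod_{k\geq1}(1-q^k)^{-\lfloor d/2\rfloor}$.}
\end{quote}

The charged states carry other Lorentz labels. For example, take $d=4$, $\ell=(\sqrt{3/2},1)$ and $m=(i\nu,\hf)$ with $\nu\neq0$. These are labels of a spinor field with $C_2=0$. The state $\beta_2(N+1)\cdots\beta_2(3)\beta_2(2)v$ is not null, and it has level $N$ and Lorentz spin $N+\hf$. So there are massless physical states of arbitrarily high spin.

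\medskip\noindent{\em The exceptional case $\ell=\rho$.}
This case includes the massless scalar ground state, and it is the only one for $SL(2,R)$. We need the action of $L_k$ on the fermions. The operator $L_k-L^{\h}_k$ commutes with $\Pi$ and equals $L_k$ on $\Omega$. The vertex operator $\Phi^a$ has conformal weight $-\kappa$, where $\kappa=\frac{d-1}2$, and it changes the lowest eigenvalue of $L_0^{\h}$ by $-r_a$. Hence (\ref{Lk}) and (\ref{fact}) give
\[
[L_k,\psi_{a,k'}]=(r_a-k'+k\kappa)\,\psi_{a,k+k'},
\]
and in particular
\begin{equation}
[L_k,\beta_j(r)]=(k\kappa+r)\beta_j(r-k),\qquad [L_k,\bb_j(r)]=(k\kappa-r)\bb_j(r+k). \label{Lb}
\end{equation}
At $\ell=\rho$ we have $p(r)=(r-\kappa)(r-\kappa+1)\cdots(r+\kappa)$, and so
\begin{equation}
2\,[L_1,U_1(r)]=(r+\kappa)\,p(r-1)-(r-1-\kappa)\,p(r)=0 . \label{mob}
\end{equation}
Also $[L_1,l_{-1}]=2l_0=0$, and $[L_1,\gamma_{-1}]$ is proportional to $\gamma_0$. The number $\gamma_0$ vanishes, since it is odd under the automorphism $P\to-P$, which fixes $\rho$ and $m$. Thus $[L_1,\cI]\subset\cI$, and $L_1$ acts on $\Omega/\cI\Omega$.

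Suppose $m_1\notin\frac d2+\ZZ$, so that $p$ has no zero on $r_1+\ZZ$. The neutral states of the first fermion are labelled by Young diagrams. On them $L_1$ moves one fermion from $r$ to $r-1$ with a nonzero weight. After rescaling the modes, it is the operator that removes one box. This operator is surjective, being the derivative of symmetric functions with respect to the first power sum. Tensoring with the other fermions preserves surjectivity, by induction on their level.

Put $\cD=\Omega_m$. We claim that {\em the physical states in $\cD$ map onto the kernel of $L_1$ in $\cD/\cI\cD$.} The projectors (\ref{Q}) still exist for $k\geq2$. Their product $Q$ maps $\cD$ onto $\cD'=\cD\cap\cM^{(1)}$ and is the identity modulo $\cI\cD$. For $Z\in\cI$ the Leibniz rule gives $Q(Zu)=Z'Qu$, where $Z'$ is obtained from $Z$ by (\ref{Q}) with $L_k$ replaced by ${\rm ad}\,L_k$. Hence $\cD'\cap\cI\cD=\cI'\cD'$, where $\cI'$ is the part of $\cI$ that commutes with all $L_k$, $k\geq2$.

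Now let $Z\in(\cI')^j$ with $j\geq1$, and let $u\in\cD'$. By surjectivity, $u=L_1u'+u''$ with $u'\in\cD'$ and $u''\in\cI'\cD'$. Then
\[
Zu=L_1(Zu')-[L_1,Z]u'+Zu'' .
\]
The second term contains an element of $(\cI')^j$ of lower degree, and the third lies in $(\cI')^{j+1}\cD'$. At fixed total level, use descending induction on $j$ and then induction on the degree of $Z$. This shows that $L_1$ maps $\cI'\cD'$ onto itself. Any $u\in\cD'$ with $L_1u\in\cI\cD$ can therefore be corrected to a physical state by an element of $\cI\cD$, which proves the claim.

When no mode is omitted, the physical states modulo $\cI\cD$ are thus counted by $(1-q)\prod_k(1-q^k)^{-n}$. This completes (B).

\medskip\noindent{\em The Lorentz principal series.}
These representations have $m_1=i\nu$, while $m_2,\ldots,m_n$ are real and fixed by the spin. We take $\nu\neq0$. We also exclude the finitely many $\nu$ for which $p$ has a zero on $i\nu+\hf+\ZZ$. For $d\leq4$ the label $m$ is generic. For $d\geq5$ it is not, but the first fermion $\beta=\beta_1$ survives, as we now show.

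Start with generic $m$ and $u\in\Omega_m$. By (\ref{fact}), $P_{b,k}u$ is a finite sum of eigenvectors of $L_0^{\h}$. Their eigenvalues exceed that of $u$ by $j-r_c$, where $c$ is the channel and $j\geq0$ is the descendant level. For $a=\pm1$, let $\Pi_a$ be the Lagrange polynomial in $L_0^{\h}$ that selects $(c,j)=(a,0)$. Let $\Pi'_a$ do the same for the step from $m+e_a$ back to $m$. The singlet operators
\begin{equation}
E^a_{k,k'}=\Pi'_a\sum_bP_{-b,k}\,\Pi_a\,P_{b,k'}
\end{equation}
are regular at the principal series, because each denominator is a nonzero integer or has nonzero imaginary part.

By (\ref{Fb}), $E^a_{k,k'}=\xi_a\psi_{-a,k}\psi_{a,k'}$, where $\xi_a$ is the leading coefficient of $\sum_b\Psi^a_b$. Triangularity gives $\xi_{-1}=1$. The number $\xi_1$ is rational in $m$ and involves only the zero modes. Taking the trace of the two $P$'s in both orders, in finite dimensional representations, shows that $\xi_1$ is the ratio of the Weyl dimensions of $m+e_1$ and $m$. Hence
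\[
D_1/\xi_1=(-1)^dD_{-1}=\prod_{b\neq\pm1}(m_1-m_b)\equiv c\neq0,
\]
and
\begin{equation}
\begin{split}
\bb(m_1+s')\,\beta(m_1+s)&=c\,E^{1}_{s'-1/2,\ 1/2-s},\\
\beta(m_1+s)\,\bb(m_1+s')&=c\,E^{-1}_{-1/2-s,\ s'+1/2}.
\end{split}\label{bil}
\end{equation}

We use (\ref{bil}) to define the bilinears at the principal series. The algebra $U(\h)$ is free over its centre, and the annihilator of a Verma module is generated by the Casimir relations \cite{Jantzen}. So a Lorentz covariant identity that holds on $v\in V_m$ for generic $m$ holds wherever its coefficients are regular. This applies to the gauge invariance of the states built from (\ref{bil}), to the consequences of (\ref{main}) and (\ref{Lb}) for these states, and to the statement that $l_{-N}$ and $U_N(r)$ create null states. In particular, our treatment of $\ell=\rho$ applies to the space $\cD$ generated from $v$ by the bilinears and the $l_{-N}$, with $\cI$ generated by the $l_{-N}$ and the $U_N(r)$, $r\in r_1+\ZZ$.

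We can now compute norms. The operator $L_0^{\h}$ is Hermitian, and complex conjugation exchanges $r_1$ and $r_{-1}$ while fixing the other $r_c$. So between gauge invariant states $(E^{-1}_{k,k'})^\dagger=E^1_{-k',-k}$. Since $\bar c=(-1)^dc$, we obtain
\begin{equation}
\big(\beta(i\nu+s)\,\bb(i\nu+s')\big)^\dagger=(-1)^d\,\bb(i\nu-s')\,\beta(i\nu-s). \label{dag}
\end{equation}
The inner product thus exchanges particles and holes. A Young diagram pairs only with its transpose, and the pairing is a nonzero multiple of a product of values of $p$. These states are therefore independent modulo null states in every dimension. For $\ell\neq\rho$ they give, by (A), at least as many physical states at level $N$ as there are partitions of $N$.

The lowest states are
\begin{gather*}
u_0=\beta(i\nu+\hf)\bb(i\nu-\hf)v,\\
u_+=\beta(i\nu+\tfrac32)\bb(i\nu-\hf)v,\qquad u_-=\beta(i\nu+\hf)\bb(i\nu-\tfrac32)v.
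\end{gather*}
The Casimirs are real, so $\overline{p(i\nu+s)}=(-1)^dp(i\nu-s)$. From (\ref{main}) and (\ref{dag}),
\begin{equation}
\begin{gathered}
\langle u_0,u_0\rangle=-\tfrac14\,|p(i\nu+\hf)|^2,\qquad\langle u_\pm,u_\pm\rangle=0,\\
\langle u_+,u_-\rangle=\tfrac14(-1)^{d+1}\,p(i\nu+\hf)\,p(i\nu-\tfrac32).
\end{gathered}\label{gram}
\end{equation}
If $\ell\neq\rho$, then $Q_1u_0$ is a physical state of negative norm at level one. Moreover, every pair of distinct mutually transposed diagrams contributes a negative direction, so there are ghosts at all positive levels.

If $\ell=\rho$, the constraint $L_1$ removes $u_0$. Put $\lambda=\frac d2+1+i\nu$. By (\ref{Lb}), $L_1u_+=\lambda u_0$ and $L_1u_-=\bar\lambda u_0$ modulo $\cI\cD$. Hence $u=\bar\lambda u_+-\lambda u_-$ is physical up to a null state. By (\ref{mob}) and (\ref{gram}),
\[
\langle u_+,u_-\rangle=\frac{|p(i\nu+\hf)|^2}4\,\frac{\bar\lambda}{\frac d2-1+i\nu},
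\]
and therefore
\begin{equation}
\langle u,u\rangle=-\frac{|\lambda\,p(i\nu+\hf)|^2}{2}\;\frac{\nu^2+\frac{d^2}4-1}{\nu^2+(\frac d2-1)^2}<0 .
\end{equation}
For $d=2$ we have $\g=sl(2,R)$, and $\nu$ is the eigenvalue of a boost. The constraints (\ref{constr}) are the same for the group and for the coset, so this state is also a ghost of the string on $SL(2,R)$. This proves (C).

\section{Summary and discussion}
\label{s:end}

We have shown that the limit proposed in \cite{LZ} exists for the constraints and for the physical states. The positive Virasoro modes stay finite, and the new null states are conjugate to them, with the possible exception of $L_1$. In $AdS_d$ the limit is a nontrivial free theory. For generic labels, $\lfloor d/2\rfloor$ of the $d$ towers of oscillators survive, all on the same mass shell. For $\ell\neq\rho$ the fermion bilinears act irreducibly on each generic sector and connect all its levels.

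Two expectations are not borne out. The first is unitarity. Ghosts are to be expected near the critical level, where the central charge exceeds $26$, but one could hope that they become null in the limit. By (C) they do not.

The second is the suggestion in \cite{LZ} that the zero modes $P_{a,0}$ restore the $AdS$ symmetry. They commute with $l_0$, but they do not preserve gauge invariance. If $u$ and all $P_{a,0}u$ are gauge invariant, then commuting with the positive Lorentz modes gives $P_{a,k}u=0$ for all $k>0$. An excited state with this property is null.

Our results have limits. For $d\geq5$, the complete count (\ref{count}) is proved for generic Lorentz labels. At the principal series we have constructed only the states of the first fermion, which suffices for nontriviality and for the ghosts. We have not examined the norms in other unitary series of the Lorentz group. Nor have we treated spectral flow, interactions, or quantizations with an auxiliary sector. It would be interesting to know whether one of these, or the superstring, gives a unitary theory at the critical level.

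\begin{thebibliography}{99}

\bibitem{LZ} U.~Lindstr\"om and M.~Zabzine, ``Tensionless strings, WZW models at critical level and massless higher spin fields,'' Phys.\ Lett.\ B {\bf 584} (2004) 178, hep-th/0305098.

\bibitem{FL} E.~S.~Fradkin and V.~Ya.~Linetsky, Phys.\ Lett.\ B {\bf 261} (1991) 26.

\bibitem{flat} G.~Bonelli, ``On the tensionless limit of bosonic strings, infinite symmetries and higher spins,'' hep-th/0305155; A.~Sagnotti and M.~Tsulaia, ``On higher spins and the tensionless limit of string theory,'' Nucl.\ Phys.\ B {\bf 682} (2004) 83, hep-th/0311257.

\bibitem{BS} I.~Bakas and C.~Sourdis, ``On the tensionless limit of gauged WZW models,'' JHEP {\bf 0406} (2004) 049, hep-th/0403165; ``Aspects of WZW models at critical level,'' hep-th/0501127.

\bibitem{GGH} M.~R.~Gaberdiel, R.~Gopakumar and C.~Hull, ``Stringy $AdS_3$ from the worldsheet,'' arXiv:1704.08665.

\bibitem{BH} J.~Bj\"ornsson and S.~Hwang, ``WZNW strings, unitarity and anti de Sitter spaces,'' arXiv:1001.3596.

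\bibitem{CDS} T.~Creutzig, X.~Dai and B.~Song, ``Feigin--Semikhatov duality at the critical level,'' arXiv:2607.02155.

\bibitem{CL} T.~Creutzig and A.~R.~Linshaw, ``Trialities of orthosymplectic W-algebras,'' Adv.\ Math.\ {\bf 409} (2022) 108678.

\bibitem{FF} B.~Feigin and E.~Frenkel, Int.\ J.\ Mod.\ Phys.\ A {\bf 7}, Suppl.\ 1A (1992) 197; E.~Frenkel, {\em Langlands Correspondence for Loop Groups}, Cambridge University Press, 2007.

\bibitem{GT} P.~Goddard and C.~B.~Thorn, Phys.\ Lett.\ B {\bf 40} (1972) 235.

\bibitem{Knop} F.~Knop, ``Der Zentralisator einer Liealgebra in einer einh\"ullenden Algebra,'' J.\ reine angew.\ Math.\ {\bf 406} (1990) 5.

\bibitem{Jantzen} J.~C.~Jantzen, {\em Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983; B.~Kostant, Amer.\ J.\ Math.\ {\bf 85} (1963) 327.

\bibitem{KK} V.~G.~Kac and D.~A.~Kazhdan, Adv.\ Math.\ {\bf 34} (1979) 97; V.~V.~Deodhar, O.~Gabber and V.~G.~Kac, Adv.\ Math.\ {\bf 45} (1982) 92.

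\bibitem{LW} J.~Lepowsky and R.~L.~Wilson, Invent.\ Math.\ {\bf 77} (1984) 199; J.~Mickelsson, Rep.\ Math.\ Phys.\ {\bf 4} (1973) 307.

\bibitem{GTs} I.~M.~Gelfand and M.~L.~Tsetlin, Dokl.\ Akad.\ Nauk SSSR {\bf 71} (1950) 1017; S.~C.~Pang and K.~T.~Hecht, J.\ Math.\ Phys.\ {\bf 8} (1967) 1233; A.~I.~Molev, ``Gelfand--Tsetlin bases for classical Lie algebras,'' math/0211289.

\bibitem{KZ} V.~G.~Knizhnik and A.~B.~Zamolodchikov, Nucl.\ Phys.\ B {\bf 247} (1984) 83; P.~Etingof, I.~Frenkel and A.~Kirillov, Jr., {\em Lectures on Representation Theory and Knizhnik--Zamolodchikov Equations}, AMS, 1998.

\end{thebibliography}

\end{document}
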